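\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of a Criterion for HNN Extensions]{A Short Proof of the Aschenbrenner--Friedl Criterion for HNN Extensions to be Residually $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the criterion of Aschenbrenner and Friedl for an HNN extension of a finite $p$-group $G$ to be residually $p$ by constructing a single permutation of the set $G$.
\end{abstract}

\maketitle

\section{Statement of the Main Results}\label{sec:statement}

\noindent
Let $p$ be a prime, let $G$ be a finite $p$-group, and let $\varphi\colon A\to B$ be an isomorphism from one subgroup of $G$ onto another. These data define the HNN extension
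\[ G^*=\langle G,t \mid t^{-1}at=\varphi(a),\ a\in A\rangle. \]
A group is \emph{residually $p$} if its normal subgroups of $p$-power index have trivial intersection. The criteria for $G^*$ to have this property involve \emph{filtrations} of $G$, that is, chains $G=G_1\supsetneq\cdots\supsetneq G_n=\{1\}$ of normal subgroups. A filtration is \emph{central} if $[G_i,G]\subseteq G_{i+1}$ for all $i<n$, \emph{chief} if all its factors have order $p$, and \emph{compatible} with $\varphi$ if $\varphi(A\cap G_i)=B\cap G_i$ for all $i$. The following theorem of Chatzidakis \cite{Ch94} is recalled for comparison only.

\begin{theorem}\label{thm:chief}
The group $G^*$ is residually $p$ if and only if $G$ has a compatible chief filtration $(G_i)$ with $a^{-1}\varphi(a)\in G_{i+1}$ whenever $a\in A\cap G_i$.
\end{theorem}

The \emph{core} $H(G,\varphi)$, studied in \cite{RV91,AF10}, is the intersection of the groups $H_0=A\cap B$ and $H_{j+1}=\varphi^{-1}(H_j)\cap H_j\cap\varphi(H_j)$. Since $\varphi^{\pm1}(H_{j+1})\subseteq H_j$, the map $\varphi$ acts on the core as an automorphism. A subgroup $V\leq A$ with $\varphi(V)=V$ lies in every $H_j$, by induction, and so lies in the core. Given a compatible filtration, $\varphi$ induces an isomorphism
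\[ \varphi_{i,i+1}\colon (A\cap G_i)G_{i+1}/G_{i+1}\to (B\cap G_i)G_{i+1}/G_{i+1} \]
between subgroups of $G_i/G_{i+1}$, which has a core of its own. Our purpose is to give a short and elementary proof of the main theorem of Aschenbrenner and Friedl \cite[Theorem~1.4]{AF10}:

\begin{theorem}\label{thm:main}
Let $(G_i)$ be a central filtration of $G$ compatible with $\varphi$. If each $\varphi_{i,i+1}$ acts on $H(G_i/G_{i+1},\varphi_{i,i+1})$ as an automorphism of $p$-power order, then $G^*$ is residually $p$.
\end{theorem}

The case of abelian $G$ with the trivial filtration goes back to Raptis and Varsos \cite[Theorem~8]{RV91}; a gap in their argument is pointed out in \cite{AF10}. In \cite{AF10} this case is settled in three stages, the last of which uses a cyclic cover of $G^*$ and a Mayer--Vietoris sequence. The factors $G_i/G_{i+1}$ are then assembled by means of Theorem~\ref{thm:chief}. The abelian case also follows from work of Sokolov \cite[Corollary~1]{So21}. Recently Metaftsis, Tsipa and Vardakostas \cite[Proposition~3.3 and Lemma~3.4]{MTV26} deduced it by a brief counting argument from Wilkes' version \cite{Wi18} of Theorem~\ref{thm:chief}. Together with \cite[Lemma~5.1]{AF10}, this gives the simplest earlier route to Theorem~\ref{thm:main} of which we are aware.

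That route still rests on the sufficiency half of Theorem~\ref{thm:chief}, which is itself the case of Theorem~\ref{thm:main} where the filtration is chief. Chatzidakis proves it with iterated wreath products, following Higman \cite{Hi64}; Moldavanskii \cite{Mo07} by induction over auxiliary HNN extensions; and Wilkes by induction over graphs of groups. All three proofs need the subgroup theory of HNN extensions to produce a free subgroup of finite index.

We keep the counting argument and replace the rest by a direct construction. Let $N$ be a normal subgroup of $G$. For $x\in G/N$ and $g\in G$ we abbreviate $x\cdot gN$ to $xg$, and we call the maps $x\mapsto xg$ \emph{translations}. A permutation $\tau$ of the set $G/N$ is \emph{admissible} if
\begin{equation}\label{equ:adm}
\tau(xa)=\tau(x)\varphi(a)\qquad\text{for all $x\in G/N$ and $a\in A$,}
\end{equation}
and $\tau$ together with the translations generates a $p$-group. Theorem~\ref{thm:main} is the combination of the next two statements.

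\begin{proposition}\label{prop:resp}
If $G$ has an admissible permutation, then $G^*$ is residually $p$.
\end{proposition}

\begin{proposition}\label{prop:exists}
Under the hypothesis of Theorem~\ref{thm:main}, the group $G$ has an admissible permutation.
\end{proposition}

Beyond first facts about finite groups, the only result we quote is that \emph{free groups are residually $p$} \cite[6.1.9]{Ro96}. There is no separate abelian case and no chief filtration. About $G^*$ we use only its presentation, so neither Bass--Serre theory nor the normal form theorem is needed.

Besides the counting argument, several of the devices below have precedents. Realizing $\varphi$ by a permutation of $G$ satisfying \eqref{equ:adm} is classical, see \cite[Lemma~1]{Ha59}; the issue is to stay inside a $p$-group. The $p$-group we obtain lies in an iterated wreath product, so Lemma~\ref{lem:lift} is related to the constructions of \cite{Hi64,Ch94}, and to Leinen's study \cite{Le88} of Sylow subgroups containing a regular representation. Extending $\varphi$ by the identity on a central subgroup is a step in \cite{Mo07}. The action in Section~\ref{sec:perm} is a form of Reidemeister--Schreier rewriting.

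\subsection*{Conventions}
All $p$-groups are finite. The symbols $G$, $A$, $B$, $\varphi$ and $G^*$ keep the meaning given above.

\section{Admissible Permutations and Quotients of $G^*$}\label{sec:perm}

\noindent
Proposition~\ref{prop:resp} is an instance of a standard fact \cite[Proposition~1]{RV91}, but it has a quick direct proof.

\begin{proof}[Proof of Proposition~\ref{prop:resp}]
Let $\tau$ be an admissible permutation of $G$, and let $P$ be the $p$-group generated by $\tau$ and the translations. Let $F$ be the free group with one generator $[x]$ for each coset $xA$ in $G$. We let $g\in G$ and $t$ permute the set $F\times G$ by
\[ (f,x)\cdot g=(f,xg),\qquad (f,x)\cdot t=\big(f[x],\tau(x)\big). \]
By \eqref{equ:adm}, the words $at$ and $t\varphi(a)$ act in the same way for $a\in A$, so this defines a right action of $G^*$.

Let $1\neq w\in G^*$. We claim that $w$ moves the point $(1,1)$. Write
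\[ w=g_0t^{\varepsilon_1}g_1\cdots t^{\varepsilon_m}g_m\qquad (g_j\in G,\ \varepsilon_j=\pm1) \]
with $m$ minimal. The claim is clear if $m=0$. If $m>0$, then the first coordinate of $(1,1)\cdot w$ is a word with $m$ letters, having exponents $\varepsilon_1,\dots,\varepsilon_m$, and it suffices to see that this word is reduced. Adjacent letters with opposite exponents arise in two ways:
\begin{enumerate}
\item A subword $t^{-1}gt$ contributes $[x]^{-1}[xg]$ for some $x$. If these letters cancel, then $g\in A$, so $t^{-1}gt=\varphi(g)$.
\item A subword $tgt^{-1}$ contributes $[x][y]^{-1}$, where $\tau(y)=\tau(x)g$. If these letters cancel, then $y=xa$ with $a\in A$, so $g=\varphi(a)$ by \eqref{equ:adm}, and $tgt^{-1}=a$.
\end{enumerate}
Either cancellation would contradict the minimality of $m$, and the claim follows.

Since $F$ is residually $p$, it has a quotient $Q$ which is a $p$-group and such that $w$ still moves $(1,1)$ in the induced action on $Q\times G$. There $G^*$ acts by permutations of the form
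\[ (q,x)\mapsto\big(q\,h(x),\rho(x)\big)\qquad\text{with $\rho\in P$ and $h\colon G\to Q$ any map.} \]
These form a group of order $|Q|^{|G|}|P|$. Hence the kernel of the action has $p$-power index in $G^*$, and it does not contain $w$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\noindent
It remains to prove Proposition~\ref{prop:exists}. Subsection~\ref{sec:lift} shows how to lift an admissible permutation to a larger quotient of $G$, and subsection~\ref{sec:conclusion} shows that this can be done until $G$ itself is reached.

\subsection{A lifting lemma}\label{sec:lift}
No filtration is involved in this step.

\begin{lemma}\label{lem:lift}
Let $M\subseteq N$ be normal subgroups of $G$ such that $[N,G]\subseteq M$ and $a^{-1}\varphi(a)\in M$ for all $a\in A\cap N$. If $G/N$ has an admissible permutation, then so does $G/M$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an admissible permutation of $G/N$. The kernel $Z=N/M$ of the projection $\pi\colon G/M\to G/N$ is central. Let $S$ be a set of representatives for the left cosets of $AN/M$ in $G/M$. For each $s\in S$ choose $s'\in G/M$ with $\pi(s')=\sigma(\pi(s))$, and define $\tau\colon G/M\to G/M$ by
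\[ \tau(saz)=s'\varphi(a)z\qquad (s\in S,\ a\in A,\ z\in Z). \]
This is well defined. Indeed, if $az=a_1z_1$ in $G/M$, then $a_1^{-1}a\in A\cap N$, so in $G/M$ we have $\varphi(a_1^{-1}a)=a_1^{-1}a=z_1z^{-1}$, that is, $\varphi(a)z=\varphi(a_1)z_1$.

As $Z$ is central and $\sigma$ satisfies \eqref{equ:adm}, the definition gives
\[ \tau(xa)=\tau(x)\varphi(a),\qquad \tau(xz)=\tau(x)z,\qquad \pi(\tau(x))=\sigma(\pi(x)) \]
for all $x\in G/M$, $a\in A$ and $z\in Z$. The first identity is \eqref{equ:adm}. By the other two, $\tau$ maps each fiber $\pi^{-1}(y)$ bijectively onto $\pi^{-1}(\sigma(y))$, so $\tau$ is a permutation.

Let $P$ be generated by $\tau$ and the translations of $G/M$. Its elements commute with the translations by $Z$. The group which $P$ induces on the set $G/N$ of fibers is generated by $\sigma$ and the translations, so it is a $p$-group. Suppose $\rho\in P$ preserves every fiber. For each $x$ we then have $\rho(x)=xz$ with some $z\in Z$, and hence $\rho^{|Z|}(x)=xz^{|Z|}=x$. Thus the kernel of the action of $P$ on $G/N$ is a $p$-group as well, and therefore so is $P$.
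\end{proof}

\subsection{The conclusion of the proof}\label{sec:conclusion}
The claim in the following proof is the counting argument of \cite[Lemma~3.4]{MTV26}.

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
The identity of $G/G$ is admissible, so there is a normal subgroup $N$ of $G$ of least order such that $G/N$ has an admissible permutation $\sigma$. For $a\in A\cap N$ we have $\sigma(x)=\sigma(xa)=\sigma(x)\varphi(a)$, whence $\varphi(A\cap N)\subseteq N$.

Assume that $N\neq\{1\}$, and take $i$ with $N\subseteq G_i$ and $N\not\subseteq G_{i+1}$. We write the abelian group $G_i/G_{i+1}$ additively and put $\psi=\varphi_{i,i+1}$. Let $U\subseteq V$ be the images of $A\cap N$ and $N$ in $G_i/G_{i+1}$. Then $V\neq0$ and $\psi(U)\subseteq V$.

\begin{claim}
The homomorphism $\delta\colon U\to V$, $\delta(u)=\psi(u)-u$, is not onto.
\end{claim}

This is clear if $|U|<|V|$. If $U=V$, then $\psi(V)=V$ since $\psi$ is injective. So $V$ lies in the core of $\psi$, and by hypothesis $\psi|_V$ has $p$-power order. The number of its fixed points is then congruent to $|V|$ modulo $p$, that is, $p$ divides $|\ker\delta|$. Hence $|\delta(U)|<|V|$, which proves the claim.

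\medskip

Let $M\subsetneq N$ be the preimage of $\delta(U)$ under the surjection $N\to V$. We have $[N,G]\subseteq N\cap G_{i+1}\subseteq M$; in particular $M$ is normal in $G$. By construction $a^{-1}\varphi(a)\in M$ for all $a\in A\cap N$. Lemma~\ref{lem:lift} now provides an admissible permutation of $G/M$, contrary to the choice of $N$. Therefore $N=\{1\}$. This proves Proposition~\ref{prop:exists}, and with it Theorem~\ref{thm:main}.
\end{proof}

In general the admissible permutation cannot be chosen to be an automorphism:

\begin{example}
Let $G=\Z/4\Z\oplus\Z/2\Z$, let $A$ be generated by $(0,1)$, and let $\varphi(0,1)=(2,0)$. No automorphism of $G$ extends $\varphi$, because $(2,0)\in 2G$ and $(0,1)\notin 2G$. If $N$ is generated by $(2,1)$, then the identity of $G/N$ is admissible and $A\cap N=0$. Lemma~\ref{lem:lift} with $M=0$, $S=\{(0,0),(1,0)\}$ and $s'=s$ yields the admissible permutation of $G$ which exchanges $(0,1)$ with $(2,0)$, exchanges $(1,1)$ with $(3,0)$, and fixes the other four elements.
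\end{example}

\begin{remarks}\mbox{}
\begin{enumerate}
\item Consecutive terms of a filtration as in Theorem~\ref{thm:chief} satisfy the hypothesis of Lemma~\ref{lem:lift}. So this lemma and Proposition~\ref{prop:resp} alone reprove the sufficiency half of Theorem~\ref{thm:chief}.
\item By the same observation, the necessity half of Theorem~\ref{thm:chief} gives the converse of Proposition~\ref{prop:resp}. Thus $G^*$ is residually $p$ exactly when $\varphi$ is induced by conjugation in some Sylow $p$-subgroup of the symmetric group on $G$ which contains the translations.
\end{enumerate}
\end{remarks}

\end{document}
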